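# Stable multi-pulse structures of arbitrary order in a complex Ginzburg-Landau model for passively mode-locked lasers with saturable nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-pulse operation is studied analytically for the complex Ginzburg-Landau equation with the nonlinearity $|u|^m u/(1+\Gamma|u|^2)^n$. For every pair of real exponents with $0<m<2n$, we find an open set of laser parameters in which the equation has infinitely many asymptotically stable $N$-pulse solutions for every $N\ge2$. The parameter set does not depend on $N$. The pulses are flat-topped and almost equally spaced, and neighbours are locked almost in phase or almost in antiphase. The result also holds for the cubic-quintic equation. The proof uses no numerical input and no spectral assumption. It rests on the near coincidence of the tails of the two adjoint neutral modes of a wide pulse, which gives the linearized pulse chain a Lyapunov function at any length. The multi-pulse states coexist with a modulationally stable continuous wave.

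## 1. Introduction

A passively mode-locked laser often emits groups of pulses with fixed separations and fixed relative phases. These bound states, or soliton molecules, are usually described by complex Ginzburg-Landau (CGL) equations [1]. To represent a regime of operation, such a solution must attract nearby fields over successive round trips.

A CGL model with a two-exponent saturable nonlinearity was introduced in ref. [2]. Fandio Jubgang, Dikandé and Sunda-Meya [3] examined its continuous waves (CWs), and obtained multi-pulse profiles for six pairs of exponents by integrating the profile equations numerically. The stability of these profiles under propagation was not determined.

More is known for the cubic-quintic equation. Malomed [4] predicted bound states from the oscillating pulse tails, both for weak dissipation and for weak dispersion. For weak dissipation the in-phase and antiphase pairs are saddles [5]. Stable pairs in quadrature were found numerically [6], and stable pairs in a bistable-laser model were obtained by combining asymptotics with computation [7]. The equations of weak interaction give either a gradient-like or a reversible phase portrait, depending on constants that are normally computed numerically [8,9].

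On the rigorous side, stable single pulses exist near the Schrödinger limit [10,11]. Solutions with $N$ pulses were constructed there in refs. [10,12], and were shown in ref. [10] to be unstable when the primary pulse is. Stable $N$-pulses are known for equations without phase invariance [13,14]. With phase invariance, each pulse has a second neutral mode, which must also lock. The analysis of two- and three-pulses by Manukian and Sandstede [15] and the reduction theory of Zelik and Mielke [16] cover this setting, but start from hypotheses on the primary pulse. We know of no earlier proof that a phase-invariant CGL equation has stable bound states of every order.

In this work we give such a proof. We first construct a flat-top pulse and establish its stability. The mechanism, two fronts held together by a weak non-variational term, is known from numerical and formal studies [17–19]. We then determine the constants in the interaction equations, solve the locking problem for all $N$ at once, and transfer the result to the full equation. The transfer is a Lyapunov-Schmidt reduction in the spirit of refs. [13,16,20]. We prove it here because the nonlinearity has little smoothness when $m$ is small.

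## 2. The model

The field $u(z,t)$ obeys [2,3]

$$u_z=(g-\rho+i\theta)u+(C+iD)u_{tt}+\frac{(\gamma_r+i\gamma_{im})|u|^m}{(1+\Gamma|u|^2)^n}\,u. \tag{1}$$

Here $g-\rho$ is the net linear gain, $\theta$ the phase shift, $C>0$ the spectral filtering, $D>0$ the dispersion and $\Gamma>0$ the saturation coefficient. With $d=C+iD$, we treat the more general equation

$$u_z=(g-\rho+i\theta)u+d\,[u_{tt}+\mathcal N(u)],\qquad \mathcal N(u)=[F(|u|^2)-i\epsilon G(|u|^2)]u. \tag{2}$$

The real functions $F(I)$ and $G(I)$ are smooth for $I>0$ and satisfy three conditions.

**(H1)** For some $0<\alpha\le1/2$, $|I^jF^{(j)}|+|I^jG^{(j)}|=O(I^{\alpha/2})$ as $I\to0$, for $j=0,1,2$.

**(H2)** There is $I_*>0$ with $\mu_*:=F(I_*)>0$ and $F'(I_*)<0$, such that $\mu_*I-\int_0^IF$ is positive on $(0,I_*)$ and vanishes at $I_*$.

The equation $K''=[\mu_*-F(K^2)]K$ then has a front $K(t)$ that decreases from $\sqrt{I_*}$ to $0$ and approaches both limits exponentially.

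**(H3)** $G_*:=G(I_*)>0$ and $S:=\int_{\mathbb R}[G(K^2)-G_*]K^2\,dt>0$.

Two physical cases are included.

1. **Eq. (1) with $0<m<2n$.** Put $\gamma_r+i\gamma_{im}=\gamma_0d(1-i\epsilon)$ with $\gamma_0>0$, so that $F=G=\gamma_0I^{m/2}/(1+\Gamma I)^n$. The mean $I^{-1}\int_0^IF$ tends to zero at $0$ and at $\infty$. Its maximum point $I_*$ is unique and lies beyond the single maximum of $F$, which gives (H2). Condition (H3) holds because $S=-\int KK''=\int K'^2$.

2. **The cubic-quintic equation**, with $F=I-I^2$ and $G=G_1I-G_2I^2$. Here $I_*=3/4$, $\mu_*=3/16$ and $S=\frac{3\sqrt3}{8}(\frac98G_2-G_1)$. Thus (H3) reads $\frac34G_2<G_1<\frac98G_2$.

A standing wave $u(t)e^{-i\omega z}$ is called *stable* if every solution starting near it in $H^1(\mathbb R)$ stays near it and converges exponentially to a translated and phase-shifted copy.

**Theorem.** *Assume (H1)–(H3). There is $\epsilon_0>0$ such that the following holds whenever $0<\epsilon<\epsilon_0$ and*

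$$g-\rho=-C\mu_*-\epsilon D\Big(G_*+\frac{S}{I_*\ell}\Big),\qquad \ln^2\epsilon<\ell<\ln^4\epsilon. \tag{3}$$

*(i) Eq. (2) has a stable standing wave with an even flat-top profile $U$ of half-width $\ell+O(1)$. Its tails oscillate with wave number $q=\epsilon G_*[1+o(1)]/(2\sqrt{\mu_*})$.*

*(ii) There is a number $r_0$ such that, for every $N\ge2$ and every sufficiently large integer $\nu$, eq. (2) has a stable standing wave with profile*

$$\sum_{j=1}^Ne^{i\vartheta_j}U(t-x_j)+v,$$

*where $|x_{j+1}-x_j-r_0-\nu\pi/q|<\epsilon$, $|\vartheta_{j+1}-\vartheta_j-\nu\pi|<\epsilon$, and $\|v\|_{H^2}\to0$ as $\nu\to\infty$.*

The lower bound on $\nu$ may depend on $N$ and on the parameters, but $\epsilon_0$ does not depend on $N$. Since $\gamma_0$ can be scaled to one, the theorem covers an open set of $(g-\rho,\gamma_r,\gamma_{im})$ in eq. (1).

We regard complex functions as real vectors, with $\langle v,w\rangle=\mathrm{Re}\int\bar vw\,dt$ and norm $\|\cdot\|$. The symbol $\lesssim$ means "at most a constant times". By (H1), the real derivative $\mathcal N'$ vanishes at $0$ and satisfies, on bounded sets,

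$$|\mathcal N'(u_1)-\mathcal N'(u_2)|\lesssim\min\{|u_1-u_2|^\alpha,\ |u_2|^{\alpha-1}|u_1-u_2|\}. \tag{4}$$

We shall use the following case of the generalized principle of linearized stability [21]. Let an equilibrium of $u_z=du_{tt}+\mathcal M(u)$, with $\mathcal M\in C^1(H^1,L^2)$, lie on a $C^1$ manifold of equilibria in $H^2$. Suppose that the tangent space is the kernel of the linearization, that zero is a semisimple eigenvalue, and that the remaining spectrum lies in $\mathrm{Re}\,\lambda\le-c<0$. Then the equilibrium is Lyapunov stable in $H^1$, and nearby solutions converge exponentially to points of the manifold. For a standing wave, the manifold consists of its translates and phase shifts in the rotating frame.

## 3. Stationary solutions

Replacing $u$ by $ue^{-i\omega z}$ turns eq. (2) into

$$u_z=d\,\mathcal F(u),\qquad \mathcal F(u)=u_{tt}-\mu u+\mathcal N(u),\qquad d\mu=-(g-\rho)-i(\theta+\omega). \tag{5}$$

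As $\omega$ is free, the only constraint on $\mu=\mu_r+i\mu_i$ is $g-\rho=-C\mu_r+D\mu_i$.

Let $\frac12\ln^2\epsilon\le L\le2\ln^4\epsilon$. We write $\tilde O(x)$ for $O(L^jx)$ with some fixed $j$, and $O(\epsilon^\infty)$ for a quantity smaller than every power of $\epsilon$, such as $e^{-cL}$. Define

$$a(t)=K(t-L)K(-t-L)/\sqrt{I_*},\qquad b=\partial_La.$$

On $t\ge0$, up to $O(\epsilon^\infty)$ in $H^2$, we have $a=K(t-L)$ and $b=-a'=-K'(t-L)$. Hence $\|a\|^2=2I_*L+O(1)$, $\|b\|\asymp1$ and $\langle a,b\rangle=I_*+O(\epsilon^\infty)$.

Let $H(v_1+iv_2)=H_+v_1+iH_-v_2$, where

$$H_-=-\partial_t^2+\mu_*-F(a^2),\qquad H_+=H_--2a^2F'(a^2).$$

On $\mathcal Z=\mathrm{span}\{b,a',ia\}$ the operator $H$ is $O(\epsilon^\infty)$. On the complement it has a gap:

$$\langle v,Hv\rangle\ge h\|v\|^2\quad(v\perp\mathcal Z),\qquad h=cL^{-2}. \tag{6}$$

To prove this for $H_+$, note that the corresponding operator for one front has positive essential spectrum and the nodeless null vector $K'$. It is therefore coercive on the complement of $K'$. A partition of unity varying over $|t|\le L/2$ separates the two fronts at a cost $O(L^{-2})$, so $H_+\ge c$ on $\{b,a'\}^\perp$.

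The potential of $H_-$ equals $a''/a+O(\epsilon^\infty)$ uniformly. Up to that error, its quadratic form at $v=af$ is $\int a^2f'^2$. The weighted Hardy inequality [22] states that

$$\int_0^\infty a^2|f-f(0)|^2\le4\sup_{x>0}\Big(\int_x^\infty a^2\int_0^xa^{-2}\Big)\int_0^\infty a^2f'^2 .$$

The supremum is $O(L^2)$, since $a\asymp\min\{1,e^{-\sqrt{\mu_*}(|t|-L)}\}$. For $v\perp a$ we have $\|v\|\le\|v-f(0)a\|$, and (6) follows.

We now solve $\mathcal F(U)=0$ with $U=a+v$ and $\mu=\mu_*+\tilde\mu$, where $v$ is even and orthogonal to $\mathcal Z$. The equation becomes

$$Hv+\tilde\mu a=-i\epsilon G(|U|^2)U-\tilde\mu v+O(|v|^{1+\alpha})+O(\epsilon^\infty).$$

The linear map on the left has an inverse of norm $\tilde O(1)$ from even $L^2$ functions to $H^2\times\mathbb C$. Indeed, projection on $b$ and $ia$ determines $\tilde\mu$, and (6) then determines $v$. By (4), the contraction principle gives a solution of size $\tilde O(\epsilon)$ that is continuous in $L$. The real part of the right side is then $\tilde O(\epsilon^{1+\alpha})$. Thus, in $H^2$,

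$$U=a+\tilde O(\epsilon),\qquad \mathrm{Re}\,U=a+\tilde O(\epsilon^{1+\alpha}),\qquad \mu_r=\mu_*+\tilde O(\epsilon^{1+\alpha}). \tag{7}$$

The identity $\langle iU,\mathcal F(U)\rangle=0$ gives

$$\mu_i=-\epsilon\frac{\int G(|U|^2)|U|^2}{\int|U|^2}=-\epsilon\Big[G_*+\frac{S}{I_*L}+O(L^{-2})\Big]. \tag{8}$$

By the intermediate value theorem, (3) is met for some $L=\ell+O(1)$, which we now fix. Evaluating $U''=(\mu-F+i\epsilon G)U$ at the centre also gives

$$\mathrm{Re}\,U''(0)=\tilde O(\epsilon^{1+\alpha}),\qquad \mathrm{Im}\,U''(0)=-\frac{\epsilon S\,[1+o(1)]}{\sqrt{I_*}\,L}. \tag{9}$$

It remains to describe the tails. Write $k=\sqrt\mu=k_r-iq$ with $k_r>0$. By (8), $q$ is positive and has the value stated in the theorem. Let $\mathcal L=\mathcal F'(U)$.

The inequality $|U|''\ge(\mu_r-F)|U|$ and the maximum principle give $|U|\lesssim e^{-c(t-L)}$ for $t\ge L$. On this half-line the profile equation, $\mathcal Lv=0$ and $\mathcal L^*\psi=0$ are therefore exponentially decaying perturbations of constant-coefficient equations, uniformly in $\epsilon$. Standard asymptotic integration yields three facts.

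- We have $U=Ae^{-kt}[1+O(e^{-c(t-L)})]$ with $A\ne0$. Together with (7), this shows that $U$ has no zeros.
- A solution of $\mathcal Lv=0$ whose exponential growth rate is less than $k_r$ is $O(e^{-k_rt})$.
- A decaying solution of $\mathcal L^*\psi=0$ has $\bar\psi\sim Be^{-kt}$, and uniformly in $\epsilon$

$$|B|e^{-k_rL}\asymp\|\psi\|_{L^2(L,\infty)}. \tag{10}$$

Since $U$ is the convolution of $\mathcal N(U)$ with $e^{-k|t|}/(2k)$, we also have

$$\int e^{\pm kt}\mathcal N(U)\,dt=2kA. \tag{11}$$

## 4. Stability analysis

### 4.1 Continuous waves

A CW with no frequency offset has an intensity $I$ satisfying $g-\rho+CF+\epsilon DG=0$. Under (3) there is a root $I=I_*+O(\epsilon)$. Perturbations proportional to $e^{\kappa z-i\Omega t}$ obey the usual secular equation

$$\kappa^2+2[C\Omega^2-I(CF'+\epsilon DG')]\kappa+|d|^2\Omega^2(\Omega^2-2IF')=0.$$

Both coefficients are positive for $\Omega\ne0$, because $F'(I_*)<0$. This CW is thus modulationally stable throughout the region (3).

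### 4.2 Spectrum of the single pulse

Let $\hat H=QHQ$, where $Q$ is the orthogonal projection on $\mathcal Z^\perp$. By (4) and (7), $\mathcal L+\hat H$ is bounded with norm $\tilde O(\epsilon^\alpha)$.

In the complexified space, suppose that $(\lambda+d\hat H)v=f$ with $\mathrm{Re}\,\lambda\ge-Ch/2$ and $\lambda\ne0$. Pairing with $\hat Hv$ and taking real parts gives

$$\mathrm{Re}\,\lambda\,(v,\hat Hv)+C\|\hat Hv\|^2\le\|f\|\,\|\hat Hv\|.$$

By (6), $\|\hat Hv\|\le2\|f\|/C$, and so $\|v\|\le(1+2|d|/C)\|f\|/|\lambda|$. The punctured half-plane is connected and contains resolvent points, so it lies in the resolvent set of $-d\hat H$. Zero is a semisimple eigenvalue with eigenspace $\mathcal Z$.

By a Neumann series, the spectrum of $d\mathcal L$ in this half-plane consists of three eigenvalues, counted with multiplicity. Their spectral projection differs from the unperturbed one by $\tilde O(\epsilon^\alpha)$. Its range is spanned by the null vectors $U'$ and $iU$ and by the projection $w$ of $b$. The function $w$ is even, equals $b+\tilde O(\epsilon^\alpha)$ in $H^2$, and satisfies

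$$\mathcal Lw=d^{-1}(\lambda_1w+\lambda_2\,iU),\qquad\lambda_1,\lambda_2\in\mathbb R. \tag{12}$$

The third eigenvalue is $\lambda_1$, and two identities determine its sign. First, integration by parts and the profile equation give

$$\langle iU,\mathcal Lw\rangle=-2\int[\mu_i+\epsilon(G+|U|^2G')]\,\mathrm{Re}(\bar Uw)\,dt .$$

Replacing $U,w$ by $a,b$ and using (8), we find

$$\langle iU,\mathcal Lw\rangle=-2I_*(\mu_i+\epsilon G_*)+\tilde O(\epsilon^{1+\alpha})=\frac{2\epsilon S}{L}[1+o(1)]. \tag{13}$$

Second, put $\hat b=-\mathrm{sgn}(t)U'=b+\tilde O(\epsilon)$. Integration by parts on $t>0$ gives

$$\langle\hat b,\mathcal Lw\rangle=-2\,\mathrm{Re}\Big[\overline{U''(0)}\,w(0)+\int_0^\infty\overline{(\mathcal L^*-\mathcal L)U'}\;w\,dt\Big]=\tilde O(\epsilon^{1+\alpha}). \tag{14}$$

To see the last estimate, note that $\mathcal L^*-\mathcal L$ contains only the terms in $\mu_i$ and $\epsilon G$. So $(\mathcal L^*-\mathcal L)U'$ is $\tilde O(\epsilon)$, and it becomes purely imaginary when $U$ is replaced by $a$. Its real part is therefore $\tilde O(\epsilon^{1+\alpha})$. The same holds for $U''(0)$ by (9), while $\mathrm{Im}\,w=\tilde O(\epsilon^\alpha)$.

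Inserting (12) in (13) and (14) gives

$$\left[\begin{pmatrix}C\|b\|^2&DI_*\\-DI_*&C\|a\|^2\end{pmatrix}+\tilde O(\epsilon^\alpha)\right]\begin{pmatrix}\lambda_1\\\lambda_2\end{pmatrix}=\begin{pmatrix}\tilde O(\epsilon^{1+\alpha})\\2|d|^2\epsilon S[1+o(1)]/L\end{pmatrix}.$$

Hence $\|\mathcal Lw\|=\tilde O(\epsilon)$ and

$$\lambda_1=-\frac{2\epsilon|d|^2DI_*S\,[1+o(1)]}{L\,(D^2I_*^2+C^2\|a\|^2\|b\|^2)}<0. \tag{15}$$

Zero is thus a semisimple double eigenvalue, and the remaining spectrum lies strictly to its left. This proves part (i).

### 4.3 The adjoint neutral modes

The operator $\mathcal L$ is Fredholm of index zero on each parity class. So $\ker\mathcal L^*$ is spanned by an even function $\psi_e$ and an odd function $\psi_o$. We show that they nearly coincide for $t>0$.

By (6), each normalized mode is within $\tilde O(\epsilon^\alpha)$ of $\mathcal Z$. Write $\psi_e=c_1\hat b+c_2\,iU+\tilde O(\epsilon^\alpha)$. The relation $\langle\psi_e,\mathcal Lw\rangle=0$, with (13), (14) and $\|\mathcal Lw\|=\tilde O(\epsilon)$, forces $c_2=\tilde O(\epsilon^\alpha)$. We can therefore take

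$$\psi_e=b+\tilde O(\epsilon^\alpha).$$

The Wronskian $\mathrm{Re}(\bar\psi_eU''-\bar\psi_e'U')$ is constant and vanishes at infinity. At $t=0$, eq. (9) then gives $\mathrm{Im}\,\psi_e(0)=\tilde O(\epsilon^\alpha)\,\mathrm{Re}\,\psi_e(0)$. On $0\le t\le L/2$ the adjoint equation reads

$$\psi_e''=\varkappa^2\,\mathrm{Re}\,\psi_e+\tilde O(\epsilon^\alpha)|\psi_e|,\qquad\varkappa=\sqrt{-2I_*F'(I_*)}.$$

Since $\psi_e'(0)=0$, Gronwall's inequality gives

$$\psi_e(t)=\mathrm{Re}\,\psi_e(0)\,[\cosh\varkappa t+\tilde O(\epsilon^\alpha)e^{\varkappa t}].$$

But $\psi_e$ is bounded in $H^2$, and hence at $t=L/2$. It follows that $\psi_e(0)=O(e^{-\varkappa L/2})=O(\epsilon^\infty)$.

The odd function $\chi=\mathrm{sgn}(t)[\psi_e-\psi_e(0)e^{-t^2}]$ belongs to $H^2$, and $\mathcal L^*\chi=O(\epsilon^\infty)$. Normalize $\psi_o$ so that $\chi-\psi_o\perp a'$. Then (6) gives $\|\chi-\psi_o\|=O(\epsilon^\infty)$.

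Applying (10) to $\psi_e-\psi_o$ and to $\psi_o$, we see that the tail coefficients satisfy $B_e/B_o=1+O(\epsilon^\infty)$. After multiplying $\psi_e$ by a real factor close to one,

$$B_e=(1+i\tau)B_o\ne0,\qquad\tau\in\mathbb R,\quad\tau=O(\epsilon^\infty). \tag{16}$$

The estimates $\psi_e=b+\tilde O(\epsilon^\alpha)$ and $\psi_o=-a'+\tilde O(\epsilon^\alpha)$ also give

$$M_o:=\langle\psi_o,-d^{-1}U'\rangle=\frac{C\|b\|^2}{|d|^2}+o(1)>0,\qquad M_e:=\langle\psi_e,d^{-1}iU\rangle=\frac{DI_*}{|d|^2}+o(1)>0. \tag{17}$$

## 5. Multi-pulse solutions

### 5.1 Interaction equations

Choose $r_0$ with $qr_0+\arg(kAB_o)=-\pi/2$, and set

$$R=r_0+\nu\pi/q,\qquad\eta=e^{-k_rR},\qquad\Lambda=k_r/q=O(\epsilon^{-1}).$$

Pulse $j$ is described by $p_j=(X_j,\phi_j)$ through

$$U_j=e^{i(\nu\pi j+\phi_j)}U(t-x_j),\qquad x_j=\Big(j-\frac{N+1}2\Big)R+\frac{X_j}q .$$

Let $Z_j^o=\partial U_j/\partial X_j$ and $Z_j^e=\partial U_j/\partial\phi_j$. Let $\Psi_j^{o,e}$ be $\psi_{o,e}$ with the same translation and rotation as $U_j$. A Greek index runs over all $2N$ modes. As $\nu\to\infty$, the matrix $\langle\Psi_\iota,d^{-1}Z_\kappa\rangle$ tends to a diagonal matrix with entries $M_o/q$ and $M_e$.

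In $\langle\Psi_j^{o,e},\mathcal N(U_{j+1})+\mathcal N(U_{j-1})\rangle$, replace $\Psi_j^{o,e}$ by its right tail in the first term and its left tail in the second. Then divide by these diagonal entries. By (11) and (16) the result is $\eta f_j(p)$, where

$$f_j=\mathsf M\,[f^+(\zeta_j)+f^-(\zeta_{j-1})],\qquad f^\pm(y,\varphi)=e^{-\Lambda y}\begin{pmatrix}\pm\sin(y\pm\varphi)\\\sin(y\pm\varphi)+\tau\cos(y\pm\varphi)\end{pmatrix}. \tag{18}$$

Here $\zeta_j=(y_j,\varphi_j)=p_{j+1}-p_j$, and terms in $\zeta_0$ or $\zeta_N$ are omitted. The matrix $\mathsf M=2|kAB_o|\,\mathrm{diag}(q/M_o,1/M_e)$ is positive by (17). For the moment (18) only defines $f$. Its relation to eq. (2) is proved in Section 5.3.

### 5.2 Locking of a chain of any length

All constants in this subsection are independent of $N$. We seek a configuration $p^*$ with $f_j=(0,\beta_*)$ for all $j$, and with the reflection symmetry

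$$X_{N+1-j}=-X_j,\qquad\phi_{N+1-j}=\phi_j. \tag{19}$$

Put $P_j=y_j+\varphi_j$. Then $y_j-\varphi_j=P_{N-j}$ and $y_j=(P_j+P_{N-j})/2$. With $E_j=e^{-\Lambda y_j+iP_j}$, $E_N=0$ and $j'=N+1-j$, we have

$$\mathsf M^{-1}f_j=\big(\mathrm{Im}(E_j-E_{j'}),\ \mathrm{Im}(E_j+E_{j'})+\tau\,\mathrm{Re}(E_j+E_{j'})\big).$$

This equals $(0,\tau\,\mathrm{Re}\,E_1)$ for every $j$ provided that

$$P_1=0,\qquad\sin P_j=\frac\tau2e^{\Lambda y_j}\,\mathrm{Re}(E_1-E_j-E_{j'})\quad(2\le j\le N-1). \tag{20}$$

On the cube $\max|P_j|\le|\tau|$, eq. (20) defines a contraction with constant $O(\Lambda|\tau|)$. Its fixed point gives $p^*$, which we normalize by $\sum\phi_j=0$.

The chain is uniform except near its ends. To see this, freeze $E_1$ and let $\bar P\in[-|\tau|,|\tau|]$ solve the second equation of (20) with all remaining $P$'s equal to $\bar P$. Put $\hat\jmath=\min(j,N-j)$. The equation for $P_j$ involves only the indices $j$, $N-j$, $j-1$ and $N+1-j$. So the maximum of $|P_j-\bar P|$ over $\hat\jmath\ge l$ at least halves when $l$ increases by one. Hence

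$$|\zeta_j-(\bar P,0)|\lesssim|\tau|\,2^{-\hat\jmath}. \tag{21}$$

Now linearize $\dot p=f(p)$ at $p^*$. The perturbations $\xi_j$ of $\zeta_j$, with $\xi_0=\xi_N=0$, obey

$$\dot\xi_j=\mathsf M(V_{j+1}-V_j),\qquad V_j=(f^+)'(\zeta_j)\,\xi_j+(f^-)'(\zeta_{j-1})\,\xi_{j-1}.$$

At $(\bar P,0)$ the two Jacobians have the form

$$(f^\pm)'=\begin{pmatrix}\pm a_{11}&a_{12}\\a_{21}&\pm a_{22}\end{pmatrix},$$

with all four numbers $a_{11},\dots,a_{22}$ equal to $1+O(\Lambda|\tau|)$. Set $\mathsf T=\mathrm{diag}(1/a_{12},1/a_{21})$ and $\mathsf J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Then

$$\mathsf TV_j=\mathrm{diag}\Big(\frac{a_{11}}{a_{12}},\frac{a_{22}}{a_{21}}\Big)(\xi_j-\xi_{j-1})+\mathsf J(\xi_j+\xi_{j-1})+\mathsf e_j ,$$

where $\mathsf e_j$ accounts for the deviation (21).

Let $\mathcal D=\sum_{j=1}^N|\xi_j-\xi_{j-1}|^2$. The Cauchy-Schwarz inequality gives $|\xi_j|^2\le\hat\jmath\,\mathcal D$. The second derivatives of $f^\pm$ are $O(\Lambda^2)$, so

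$$\sum_j|\mathsf e_j|^2\lesssim\Lambda^4\tau^2\sum_j4^{-\hat\jmath}\,\hat\jmath\;\mathcal D\lesssim\Lambda^4\tau^2\mathcal D.$$

Consider the positive form $\mathcal E=\frac12\sum\xi_j\cdot\mathsf T\mathsf M^{-1}\xi_j$. Summation by parts gives

$$\dot{\mathcal E}=-\sum_{j=1}^N(\xi_j-\xi_{j-1})\cdot\mathsf TV_j\le-[1-O(\Lambda^2|\tau|)]\,\mathcal D, \tag{22}$$

because the terms in $\mathsf J$ telescope to zero. By (16), $\Lambda^2|\tau|\to0$ as $\epsilon\to0$. Thus one choice of $\epsilon_0$ makes $\mathcal E$ a strict Lyapunov function for every $N$.

Consequently $f'(p^*)$ has $2N-2$ eigenvalues with negative real part. The other two vanish, and belong to the rigid translation $\mathbf 1_o$ and the rigid rotation $\mathbf 1_e$.

### 5.3 Existence and stability in the full equation

We now fix $\epsilon$ and $N$ and let $\nu\to\infty$, with $p$ in a bounded neighbourhood of $p^*$. Constants may depend on $\epsilon$ and $N$.

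Let $W=\sum U_j$ and $s(t)=k_r\min_j|t-x_j|$. Put $\sigma=s$ on $[x_1,x_N]$ and $\sigma=-s$ elsewhere, and define

$$\|v\|_*=\sup_te^{-(1-\alpha)\sigma(t)}|v(t)|.$$

Cell $j$ is the set of points whose nearest centre is $x_j$. On this cell $|U_j|\asymp e^{-s}$ and $|Z_j|+|\Psi_j|\lesssim e^{-s}$, whereas

$$|U_l|+|Z_l|+|\Psi_l|\lesssim\eta e^\sigma\lesssim e^{-s}\qquad(l\ne j). \tag{23}$$

**Linear estimate.** For large $\nu$, the problem

$$\mathcal F'(W)v-d^{-1}\sum c_\iota Z_\iota=\mathsf r,\qquad\langle Z_\iota,v\rangle=0\ \text{ for all }\iota \tag{24}$$

has a unique solution, and $\|v\|_*+|c|\lesssim\|\mathsf r\|_*$.

Since $|\sigma'|\le k_r$, the convolution $(\mu-\partial_t^2)^{-1}$ is uniformly bounded in $\|\cdot\|_*$. The problem is Fredholm of index zero, so only the bound needs proof. Suppose that $\|v\|_*+|c|=1$ and $\|\mathsf r\|_*\to0$ along a sequence $\nu\to\infty$.

Testing with $\Psi_l$ gives $c\to0$. Indeed, $\langle\Psi_l,[\mathcal N'(W)-\mathcal N'(U_l)]v\rangle\to0$ by dominated convergence, because $|\Psi_l||v|\lesssim e^{-\alpha k_r|t-x_l|}$. Near each $x_j$, a subsequence of $v$, translated and rotated back, converges locally to a solution of $\mathcal Lv=0$ with growth rate at most $(1-\alpha)k_r$. By Section 3 this solution decays. It is orthogonal to $\ker\mathcal L$, so it vanishes. As $|\mathcal N'(W)|\lesssim e^{-\alpha s}$, we obtain $\|\mathcal N'(W)v\|_*\to0$. Then $\|v\|_*\to0$, a contradiction.

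**Existence.** By (4) and (23), $\|\mathcal F(W)\|_*\lesssim\eta$. Moreover, $\|v\|_*\lesssim\eta$ implies $\|v\|_\infty+\|v\|\lesssim\eta^{(1+\alpha)/2}$. For bounded real $\beta$, the contraction principle therefore gives $u=W+v$, with $v\perp Z_\iota$, such that

$$d\mathcal F(u)-i\eta\beta u=\sum c_\iota Z_\iota,\qquad\|v\|_*+|c|\lesssim\eta. \tag{25}$$

The solution is locally unique and continuous in $(p,\beta)$, and the equation shows that $\|v\|_{H^2}\to0$.

For any $\tilde u$ on the segment between $U_l$ and $u$,

$$(|\Psi_l|+|Z_l|)\,|\mathcal N'(\tilde u)-\mathcal N'(U_l)|\lesssim\eta e^{(1-\alpha)\sigma}. \tag{26}$$

On cell $l$ this follows from the second bound in (4) and $|u-U_l|\lesssim\eta(e^\sigma+e^{(1-\alpha)\sigma})$. On the other cells it follows from the first bound in (4) and from (23).

Since $\mathcal F(U_l)=0$ and $\mathcal F'(U_l)^*\Psi_l=0$, we have the exact identity

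$$\langle\Psi_l,\mathcal F(u)\rangle=\langle\Psi_l,\ \mathcal N(u)-\mathcal N(U_l)-\mathcal N'(U_l)(u-U_l)\rangle.$$

By (26) and $|u-U_l|\lesssim\min(1,e^{-\sigma})$, the integrand divided by $\eta$ is $O(e^{-\alpha s})$. We may thus pass to the limit in each cell at fixed $t-x_j$. Cell $l$ contributes nothing, because $u-U_l\to0$ there. Cells with $|j-l|\ge2$ contribute nothing, because $\Psi_l=O(\eta^2)$ there. In cells $l\pm1$, the second factor tends to $\mathcal N(U_{l\pm1})$ and $\Psi_l$ is asymptotic to its tail. These are the terms that define (18). Hence, uniformly in $(p,\beta)$,

$$c=\eta\,[f(p)-\beta\mathbf 1_e+o(1)]. \tag{27}$$

If $p$ satisfies (19), then $W$ is even or odd. By uniqueness $u$ has the same parity, and $c$ also has the symmetry (19). On such configurations with $\sum\phi_j=0$, the map $(p,\beta)\mapsto f(p)-\beta\mathbf 1_e$ acts between spaces of dimension $N$. Its derivative at $(p^*,\beta_*)$ is injective: by (22) a null vector has $\xi=0$, and the constraints exclude rigid motions. Brouwer's degree then gives a zero of $c$ with $(p,\beta)\to(p^*,\beta_*)$.

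At this zero, $ue^{i\eta\beta z}$ solves eq. (5). Since $|\zeta_j|\lesssim|\tau|=O(\epsilon^\infty)$ at $p^*$, its spacings and phases are as stated in the theorem.

**Stability.** The linearization in the rotating frame is $\mathcal A=d\mathcal F'(u)-i\eta\beta$. Choose $\lambda_0>0$ such that the nonzero spectrum of $d\mathcal L$ lies in $\mathrm{Re}\,\lambda<-2\lambda_0$. Take cutoffs with $\sum\chi_j^2=1$, with $\chi_j=1$ on $|t-x_j|\le R/3$, and with derivatives $O(1/R)$. The operator

$$\sum_j\chi_j\,[\lambda-d\mathcal F'(U_j)]^{-1}\chi_j$$

inverts $\lambda-\mathcal A$ up to $o(1)$, uniformly for $\mathrm{Re}\,\lambda\ge-2\lambda_0$, $|\lambda|\ge\lambda_0$. This holds because the commutator terms are $O(1/R)$ and $u-U_j\to0$ uniformly on the support of $\chi_j$. Integration over $|\lambda|=\lambda_0$ shows that the spectrum of $\mathcal A$ in $\mathrm{Re}\,\lambda\ge-2\lambda_0$ consists of $2N$ eigenvalues. Their spectral projection $\Pi$ is uniformly bounded and satisfies $\Pi Z_\iota=Z_\iota+o(1)$.

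By (26), $\|\mathcal AZ_\kappa\|_*\lesssim\eta$. The estimate for (24) persists when $\mathcal F'(W)$ is replaced by $d^{-1}\mathcal A$, which differs from it by a multiplication operator of size $o(1)$. So there are $Y_\kappa=Z_\kappa+v_\kappa$ and a matrix $T$ with

$$\mathcal AY_\kappa=\sum_\iota T_{\iota\kappa}Z_\iota,\qquad\|v_\kappa\|_*+|T|\lesssim\eta. \tag{28}$$

Applying $\Pi$ shows that the matrix of $\mathcal A$ in the basis $\Pi Y_\kappa$ is $T+o(\eta)$.

Let $\kappa$ belong to pulse $j$, and let $l\ne j$. Then

$$\langle\Psi_l,d^{-1}\mathcal AY_\kappa\rangle=\langle\Psi_l,[\mathcal N'(u)-\mathcal N'(U_l)]Y_\kappa\rangle+o(\eta).$$

Dominated convergence applies as before, since $|Y_\kappa|\lesssim\min(1,e^{-\sigma})$. Only cell $j$ contributes, and only if $j=l\pm1$. There the second factor tends to $\mathcal N'(U_j)Z_\kappa$, the derivative of $\mathcal N(U_j)$ with respect to the corresponding component of $p_j$. The off-diagonal $2\times2$ blocks of $T$ are therefore $\eta[\partial f_l/\partial p_j+o(1)]$.

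The diagonal blocks follow from the symmetries. The exact null vectors $-u'/q$ and $iu$ of $\mathcal A$ have coordinates $\mathbf 1_o+o(1)$ and $\mathbf 1_e+o(1)$. So the blocks in each row of $T$ sum to $o(\eta)$, while those of $f'$ sum to zero. We conclude that

$$\eta^{-1}T\to f'(p^*).$$

By Section 5.2, $2N-2$ of the $2N$ eigenvalues have negative real part for large $\nu$. The other two form a semisimple zero eigenvalue with eigenvectors $u'$ and $iu$. The principle quoted in Section 2 now gives part (ii). ∎

## 6. Conclusion

We have proved that the laser equation (1) supports stable bound states of any number of pulses for every saturation law with $0<m<2n$, and that the cubic-quintic equation does so too. At one parameter value, all pulse numbers occur, each with infinitely many spacings. These states coexist with a modulationally stable CW, so multi-pulse operation in this model does not require that CW to be unstable.

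The locking has a simple origin. A neighbour acts on a wide pulse essentially through a single force on the nearest front. That force both moves the pulse and shifts its propagation constant, which is the content of eqs. (16) and (17).

The result has limits. The threshold $\epsilon_0$ is not explicit, the pulses are widely separated, and the relaxation rates are exponentially small in the separation. Of the six pairs $(m,n)$ simulated in ref. [3], only $(2,2)$ is covered, and at other values of the gain coefficients. The remaining five laws are monotone and have no front of the kind used here, so we make no claim about them.
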